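\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\pb}{\bar p}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Vertex Degrees in Maps of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic number of rooted maps of fixed genus with a prescribed sequence of vertex degrees. The formula is uniform over all degree sequences whose number of faces tends to infinity. Degrees may be odd, unbounded, or of the order of the size of the map. As a consequence, the asymptotic expansion and the central limit theorem of Collet, Drmota and Klausner for planar maps with degrees in an arbitrary set $D$ hold on every orientable surface, with explicit constants and with a limit law that does not depend on the genus. The proof combines the mobile equations and the topological recursion with Lagrange inversion and a uniform saddle point analysis.
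\end{abstract}

\section{Introduction and Results}

A map of genus $g$ is a connected graph, with loops and multiple edges allowed, that is cellularly embedded in the closed orientable surface of genus $g$. It is \emph{rooted} if it carries a distinguished oriented edge. Bender and Canfield \cite{BC86} showed that the number of rooted maps of genus $g$ with $n$ edges is asymptotic to $t_g\,n^{5(g-1)/2}12^n$, where $t_g>0$ and $t_0=2/\sqrt\pi$.

We want to count maps whose vertex degrees are all prescribed. Let $\bk=(k_1,\dots,k_N)$ be a list of positive integers with sum $2n$, in which $k$ occurs $N_k$ times. Let $M_g(\bk)$ be the number of rooted maps of genus $g$ with $N_k$ vertices of degree $k$ for every $k$. Such a map has $n$ edges and
\[
f=n-N+2-2g
\]
faces. If all degrees are even, Tutte's formula \cite{Tutte} states that
\begin{equation}\label{eqTutte}
M_0(\bk)=\frac{2\,n!}{f!\prod_kN_k!}\prod_{v=1}^N\binom{k_v-1}{k_v/2}.
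\end{equation}
Our main result is an asymptotic version of \eqref{eqTutte} for all degrees and every genus. It involves the polynomials
\[
A_k(z)=[w^0]\,(w+z+w^{-1})^{k-1},\qquad B_k(z)=[w^1]\,(w+z+w^{-1})^{k-1},\qquad h_k=A_k+B_k .
\]
We write $h_v$ for $h_{k_v}$, and similarly for other quantities indexed by degrees. If $n>N$, the function
\[
\Lambda(z)=\sum_v\log h_v(z)-n\log(1+z)
\]
has a unique minimum point $s$ on $[0,\infty)$, and $s=0$ exactly if all degrees are even (Lemma~\ref{LeSaddle}). With all polynomials evaluated at $s$, put
\begin{gather*}
\sigma_v^2=\frac{h_v''-B_v'/4}{h_v},\qquad \sigma^2=\sum_v\sigma_v^2,\qquad \nu=\sum_v\frac{B_v'}{h_v},\qquad \Delta=\sum_v\frac{A_v^2}{h_v^2}-\frac{ns^2}{(1+s)^2},\\
C=\Big(1+\frac s2\Big)\Big(1-\frac{\Delta}{4\nu}\Big)^{-1/2}\qquad(C=1\text{ if }s=0).
\end{gather*}
Finally, let $\langle\tau_{d_1}\cdots\tau_{d_N}\rangle_g$ be the Witten--Kontsevich intersection numbers \cite{Kon}. They are positive if $\sum d_v=3g-3+N$ and vanish otherwise. For a unit vector $\theta\in[0,1]^N$ set $\Phi_0(\theta)=1$ and, for $g\ge1$,
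\[
\Phi_g(\theta)=\Big(\sum_v\theta_v\Big)^{3-2g-N}\sum_{d_1,\dots,d_N\ge0}\langle\tau_{d_1}\cdots\tau_{d_N}\rangle_g\,\theta_1^{d_1}\cdots\theta_N^{d_N}.
\]

\begin{thm}\label{Th1}
Fix $g\ge0$. As $f\to\infty$, uniformly over all degree sequences,
\begin{equation}\label{eqTh1}
M_g(\bk)\sim\frac{2\,n!}{f!\prod_kN_k!}\cdot C\,\frac{\prod_vh_v(s)}{(1+s)^n}\cdot(2\sigma)^g\,\Phi_g\Big(\frac{\sigma_1}\sigma,\dots,\frac{\sigma_N}\sigma\Big).
\end{equation}
The last factor lies between two positive constants that depend only on $g$. It tends to $2^{g/2}t_g/t_0$ if $\max_vk_v^2=o\big(\sum_{k_v\ge3}k_v^2\big)$.
\end{thm}

The hypothesis $f\to\infty$ cannot be weakened to $n\to\infty$. Adding vertices of degree $2$ multiplies both sides of \eqref{eqTh1} by the same factor, and the two sides differ for $g=0$ and $\bk=(3,3)$.

Next, let $D$ be a set of positive integers that is not contained in $\{1,2\}$. We show in Section~\ref{sec4} that there are $s_D\ge0$, $\xi>0$ and a probability distribution $(\pi_k)$ on $\{0\}\cup D$ with
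\begin{equation}\label{eqpi}
\pi_k=\pi_0\,\xi^kh_k(s_D)\quad(k\in D),\qquad \sum_{k\in D}k\pi_k=2,\qquad \sum_{k\in D}\pi_k\frac{A_k(s_D)}{h_k(s_D)}=\frac{s_D}{1+s_D},
\end{equation}
where $s_D=0$ if $D$ contains only even numbers. Evaluating at $s_D$, put
\[
\rho_D=\pi_0\,\xi^2(1+s_D),\qquad \sigma_D^2=\sum_{k\in D}\pi_k\frac{h_k''-B_k'/4}{h_k},\qquad \nu_D=\sum_{k\in D}\pi_k\frac{B_k'}{h_k}.
\]

\begin{thm}\label{Th2}
Fix $g\ge0$ and let $M^{(g)}_{D,n}$ be the number of rooted maps of genus $g$ with $n$ edges and all vertex degrees in $D$. As $n\to\infty$ through the integers for which $\gcd(D)$ divides $2n$,
\begin{equation}\label{eqTh2}
M^{(g)}_{D,n}\sim\gcd(D)\;t_g\,\big(2\sqrt2\,\sigma_D\,\pi_0^2\,n^{5/2}\big)^{g-1}\rho_D^{-n}.
\end{equation}
Let ${\bf X}_n=(X_n^{(k)})_{k\in D}$ count the vertices of each degree in a uniformly chosen such map. Then $\mathbb E\,{\bf X}_n=n(\pi_k)_{k\in D}+o(\sqrt n)$ in $\ell^2$, and $({\bf X}_n-\mathbb E\,{\bf X}_n)/\sqrt n$ converges weakly in $\ell^2$ to a centered Gaussian vector with covariances
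\begin{equation}\label{eqCov}
\pi_j\delta_{jk}-\pi_j\pi_k\Big(1+\frac{a_ja_k}{4\nu_D}+\frac{b_jb_k}{(s_D+2)^2\sigma_D^2}\Big).
\end{equation}
Here $a_k=A_k(s_D)/h_k(s_D)-s_D/(1+s_D)$ and $b_k=k-2-(2-s_D)a_k/4$, and the middle term is omitted if $s_D=0$. Moreover, the total variation distance between the laws of ${\bf X}_n$ in any two fixed genera tends to $0$.
\end{thm}

For example, $D=\{1,2,3,\dots\}$ gives $s_D=\frac12$, $\xi=\frac13$, $\pi_0=\frac12$ and $\sigma_D^2=2$, which returns the formula of Bender and Canfield.

The planar expansion and central limit theorem, without the closed forms above, are due to Collet, Drmota and Klausner \cite{CDK16}. (If $D$ contains an odd number, their congruence condition should be read as in Theorem~\ref{Th2}; cubic maps need $3\mid n$.) In \cite{CDK19} they treated bipartite maps of higher genus and stated the expectation that the result holds for every $D$. Theorem~\ref{Th2} confirms this. Earlier expansions for even degrees are due to Bender and Canfield \cite{BC93}, Gao \cite{Gao} and Chapuy \cite{Cha09}. Regular maps of odd degree were studied by Ercolani and Waters \cite{EW}.

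The closest predecessor of Theorem~\ref{Th1} is the work of Barhoumi, Gharakhloo and Hayford \cite{BGH}. They count maps of genus $g$ whose degrees are even, bounded, and present in fixed positive proportions; in that case they also obtain an error term. Their Conjecture~1 asserts that the same formula holds when odd degrees are present. Theorem~\ref{Th1} confirms the conjectured exponent, but it disproves the conjectured constants. Indeed, for fixed proportions it gives
\[
M_1(\bk)/M_0(\bk)\sim\sqrt{2\pi}\,\sigma f^2/24,
\]
whereas the conjecture has $\sum_vk_v(k_v-2)/4$ in place of $\sigma^2$. For cubic maps $s=\sqrt3-1$, and the two quantities are $\sigma^2=3N/8$ and $3N/4$. By continuity they still differ if small proportions of the degrees $1$ and $2$ are added.

For planar maps with odd degrees there is an exact expression, as a multiple sum, by Bouttier, Guitter and Miermont \cite{BGM22}. To our knowledge \eqref{eqTh1} is new even for $g=0$. It is well known that intersection numbers govern the case of boundedly many large degrees \cite{Kon,Oko}. For planar bipartite maps, $\sigma$ is the parameter in Marzouk's scaling limits \cite{Mar}.

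\bigskip

Section~\ref{sec2} expresses $M_g(\bk)$ through finitely many integrals. Section~\ref{sec3} evaluates them, first for almost bipartite maps and then in general. Section~\ref{sec4} derives Theorem~\ref{Th2}. In the proofs we pass to the dual map. Thus the $k_v$ are the valencies of $N$ faces, which we call \emph{cells}, and $f$ counts vertices. We put $W=n-N$. Constants in $O$, $\lesssim$, $\asymp$ and the positive constants $c,c'$ never depend on $\bk$.

\section{Mobile Equations and Map Counting}\label{sec2}

\subsection{The Polynomials $A_k$ and $B_k$}

Put $\alpha_k=A_k/h_k$, $\beta_k=B_k/h_k$, $\mu_k=h_k'/h_k$ and $\varrho_k=B_k/A_k$. We write $\preceq$ for coefficientwise inequality. Note that $A_k$ has the parity of $k-1$ and $B_k$ that of $k$.

\begin{lmm}\label{LePoly}
Let $z>0$ and $\hat z=\min(z,1/z)$.
\begin{enumerate}
\item[(a)] We have $A_k'=(k-1)A_{k-1}$, $B_k'=(k-1)B_{k-1}$, $B_k'\preceq A_k''$ and
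\begin{equation}\label{eqODE}
(k-1)A_k=zA_k'+2B_k',\qquad kB_k=2A_k'+zB_k'.
\end{equation}
Hence $\mu_k=(k-\alpha_k)/(z+2)$, $h_k^{(j)}/h_k=\mu_k\cdots\mu_{k-j+1}$ and $B_k'/h_k=\mu_k\beta_{k-1}$. In particular $\sigma_v\asymp\mu_v\asymp k_v/(s+2)$ if $k_v\ge3$, and $\sigma_v=0$ otherwise.
\item[(b)] For odd $k$ we have $\alpha_k\ge\frac12$. For even $k$ we have $\alpha_k\le\frac k2\frac z{1+z}$, with strict inequality if $k\ge4$.
\item[(c)] For $k\ge2$ we have $|z\varrho_k'/\varrho_k|\le1$ and $\beta_k\gtrsim\min(1,k\hat z)$. Moreover $\varrho_k\to1$ as $k\hat z\to\infty$. For fixed $j\ge0$, replacing $z$ by $ze^\varphi$ changes $A_k^{(j)}/h_k$ and $B_k^{(j)}/h_k$ by factors $e^{O(|\varphi|)}$.
\item[(d)] Let $F$ be a non-zero function among $A_k^{(j)}$, $B_k^{(j)}$ and $yA_k/z+B_k$, where $y>0$ and $j$ is bounded. Put $V_F=(z\partial_z)^2\log F$. Then
\[
|z\partial_zV_F|\le2V_F,\qquad |F(ze^{i\vartheta})|\le F(z)\exp\big(-\tfrac12V_F\sin^2\vartheta\big).
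\]
For two such functions $F,\tilde F$ with the same $k$ we have $V_F\ge cV_{\tilde F}-c'$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have
\[
A_k=\sum_j\frac{(k-1)!\,z^{k-1-2j}}{j!\,j!\,(k-1-2j)!},\qquad B_k=\sum_j\frac{(k-1)!\,z^{k-2-2j}}{j!\,(j+1)!\,(k-2-2j)!}.
\]
Comparing coefficients gives (a), and also $A_k\preceq\frac k2zB_k$ for even $k$. For odd $k$,
\[
A_k-B_k=\frac1\pi\int_0^\pi(z+2\cos t)^{k-1}(1-\cos t)\,dt>0 .
\]
This proves (b).

By (a) we have $A_1=1$, $\varrho_1=0$ and
\[
A_{k+1}=(z+2\varrho_k)A_k,\qquad \varrho_{k+1}=\frac k{k+1}\,\frac{2+z\varrho_k}{z+2\varrho_k}.
\]
By induction, $\Re z>0$ implies $A_k\ne0$ and $\Re\varrho_k>0$ for $k\ge2$. The Schwarz--Pick lemma gives $|z\varrho_k'/\varrho_k|\le1$ for $z>0$. From \eqref{eqODE} we get $(z^2-4)\varrho_k'=2k\varrho_k^2+z\varrho_k-2(k-1)$, and therefore $|k\varrho_k-(k-1)/\varrho_k|\le3/\hat z$. Together with (a), these two inequalities prove (c).

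Since $\Re(y/z+\varrho_k)>0$ for $\Re z>0$, parity shows that every $F$ in (d) has only purely imaginary zeros. So the exponent of $z$ in a monomial of $F$, chosen according to its weight, is a constant plus twice a sum of independent Bernoulli variables. Its variance is $V_F$, and the two displayed bounds follow. By (a) and (c), its mean is $kz/(z+2)+O(1)$. Now $V_F$ varies by at most a factor $4$ on $[z,2z]$. So it is comparable to the increment of the mean on this interval, which is $kz/((z+1)(z+2))+O(1)$. This gives the last claim.
\end{proof}

For $d\ge1$ define, with the expansion taken at $x=\infty$,
\[
m_{k,d}(z)=\frac{(2d-1)!!}{2^{d-1}}\,[x^{-1}]\,\frac{x^{k-1}}{(x-z-2)^{d+1/2}(x-z+2)^{1/2}},\qquad \bar m_{k,d}=h_k''+\dots+h_k^{(d)} .
\]

\begin{lmm}\label{LeMark}
We have $m_{k,1}=h_k'$ and $m_{k,2}=h_k''-B_k'/4$. For $d\ge2$, the difference $m_{k,d}-h_k^{(d)}$ is a linear combination of $B_k'$ and of $A_k^{(j)},B_k^{(j)}$ with $2\le j<d$. Its coefficients depend only on $d$. In particular $m_{k,d}$ is dominated coefficientwise by a constant times $\bar m_{k,d}$.
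\end{lmm}

\begin{proof}
Let $c_{i,j}=[x^{-1}]\,x^{k-1}(x-z-2)^{-i-1/2}(x-z+2)^{-j-1/2}$. Then $A_k=c_{0,0}$ and $2B_k=[x^{-1}]\,x^{k-1}(x-z)((x-z)^2-4)^{-1/2}$. Differentiation gives $c_{1,0}=A_k'+B_k'$ and $c_{0,1}=A_k'-B_k'$. Furthermore
\[
c_{d,0}'=(d+\tfrac12)c_{d+1,0}+\tfrac12c_{d,1},\qquad 4c_{d,1}=c_{d,0}-c_{d-1,1}.
\]
This gives $m_{k,2}$. By induction it gives the general claim, except that a term $A_k'$ might occur. Taking $k=2$, where $m_{2,d}=0$, shows that it does not.
\end{proof}

\subsection{Maps of Higher Genus}

Give a weight $q_k$ to each face of valency $k$, with finitely many non-zero $q_k$. The generating functions of planar mobiles \cite{BDFG,CDK16} are the power series $S$ and $R=\gamma^2$ that solve
\begin{equation}\label{eqMob}
S=\phi_1:=\sum_kq_k\gamma^{k-1}A_k(S/\gamma),\qquad R-1=\phi_2:=\sum_kq_k\gamma^kB_k(S/\gamma).
\end{equation}
Put
\[
U_d^+=2^{d-1}\sum_kq_k\gamma^{k-2}m_{k,d}(S/\gamma),
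\]
and let $U_d^-$ be obtained by replacing $\gamma$ with $-\gamma$. We use two known results.

\medskip\noindent\emph{The topological recursion} (\cite[Chapter~3]{Eyn}; see \cite{BGM24} for the setting with weights on all valencies). Let $F^{(g)}_{l_1,\dots,l_j}$ count maps of genus $g$ with $j$ additional labelled rooted faces of valencies $l_1,\dots,l_j$. Put $x(\zeta)=S+\gamma(\zeta+1/\zeta)$ and $\omega_{0,2}=d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$. For $2g-2+j>0$ put
\[
\omega_{g,j}=\sum_{l_1,\dots,l_j}F^{(g)}_{l_1,\dots,l_j}\prod_i\frac{dx(\zeta_i)}{x(\zeta_i)^{l_i+1}}.
\]
These forms are rational and satisfy
\begin{equation}\label{eqTR}
\omega_{g,j+1}(\zeta_0,J)=\sum_\pm\operatorname*{Res}_{\zeta=\pm1}\mathcal K\,\Big(\omega_{g-1,j+2}(\zeta,1/\zeta,J)+\sum\omega_{g_1,|J_1|+1}(\zeta,J_1)\,\omega_{g_2,|J_2|+1}(1/\zeta,J_2)\Big).
\end{equation}
The inner sum is over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, with factors $\omega_{0,1}$ excluded. The kernel is
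\[
\mathcal K=\frac{-d\zeta_0}{2\gamma\,\mathsf M(x(\zeta))\,(\zeta_0-\zeta)(\zeta_0-1/\zeta)\,dx(\zeta)},
\]
where $\mathsf M$ is the polynomial part of $(x-\sum_kq_kx^{k-1})((x-S)^2-4\gamma^2)^{-1/2}$. By the definition of $m_{k,d}$, for either sign,
\[
\mathsf M(x)=1-\sum_{d\ge1}\frac{U_d^\pm}{(2d-1)!!}\Big(\frac{x-x(\pm1)}{\pm\gamma}\Big)^{d-1}.
\]

\medskip\noindent\emph{The Witten--Kontsevich theorem} (\cite{Kon}; for this form see \cite{DOSS}). Consider \eqref{eqTR} with the single residue point $u=0$, the involution $u\mapsto-u$, the same $\omega_{0,2}$, and the kernel
\begin{equation}\label{eqAiry}
\frac{-du_0}{2(u_0^2-u^2)\big(1-\sum_{d\ge1}U_d\,u^{2d-2}/(2d-1)!!\big)\,u\,du}.
\end{equation}
Its solution is
\[
\sum_{e_1,\dots,e_j}\Big\langle\tau_{e_1}\cdots\tau_{e_j}\exp\sum_{d\ge1}U_d\tau_d\Big\rangle_g\prod_i\frac{(2e_i+1)!!\,du_i}{u_i^{2e_i+2}}.
\]

We work with five additional faces of valency $2$. This allows us to treat all $g\ge0$ at once. For $\bd=(d_1,\dots,d_r)$ with $r\ge0$ and all $d_j\ge2$ we write
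\[
|\bd|=\sum_jd_j,\qquad P=2g+3+r,\qquad \langle\bd\rangle=\frac1{r!}\langle\tau_0^5\tau_{d_1}\cdots\tau_{d_r}\rangle_g .
\]
Thus $\langle\bd\rangle\neq0$ exactly if $|\bd|-r=3g+2$. The following is a version of the moment expansion of Ambj\o rn, Chekhov, Kristjansen and Makeenko \cite{ACKM}.

\begin{pro}\label{Pro1}
The series $\gamma^{4g-4}F^{(g)}_{2,2,2,2,2}$ equals
\[
2^{2-2g}\sum_\pm\Big(1\pm\frac S\gamma\Big)^5\sum_\bd\langle\bd\rangle\frac{\prod_jU^\pm_{d_j}}{(1-U_1^\pm)^P}
\]
plus a finite linear combination, depending only on $g$, of terms
\[
\frac{(S/\gamma)^e\prod_jU_{d_j}^{\pm}}{(1-U_1^+)^{P_+}(1-U_1^-)^{P_-}}
\]
with arbitrary signs, $0\le e\le5$, $P_\pm\ge0$, $P_++P_-=P$ and $|\bd|-r\le3g+1$.
\end{pro}

\begin{proof}
Let $\chi=2g-2+j$. By induction on $\chi$, the form $\gamma^{2\chi}\omega_{g,j}$ is a finite linear combination of products of three kinds of factors: $r$ factors $U_d^\pm$ with $d\ge2$, then $\chi+r$ factors $(1-U_1^\pm)^{-1}$, and forms $d\zeta_i/(\zeta_i\mp1)^{e_i+2}$ with $e_i\ge0$. Give these the weights $2d-2$, $0$ and $e_i+1$, respectively. We claim that the total weight is at most $3\chi$.

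In the residue at $1$ put $\zeta=1+u$, and give $u$ and $du$ the weight $-1$. All terms of $\mathcal K$ have weight at most $3$, and all terms of $\omega_{0,2}$ have weight at most $0$. Expanding a pole at $1$ does not increase its weight. Expanding a pole at $-1$ strictly decreases it. The residue removes $du/u$, which has weight $0$. The residue at $-1$ is obtained from the symmetry $(\gamma,\zeta)\mapsto(-\gamma,-\zeta)$. The claim follows by induction.

The same induction shows that a term of weight $3\chi$ involves only one sign. For the sign $+$, these terms are computed with $1/\zeta$ replaced by $1-u$ and with the leading part of $\mathcal K$. This leading part is $(2\gamma^2)^{-1}$ times \eqref{eqAiry}, with $U_d=U_d^+$.

To obtain $F^{(g)}_{2,2,2,2,2}$ we multiply by $x(\zeta_i)^2$ and take the coefficient of $\zeta_i^{-1}$ at infinity. This sends $(\zeta-1)^{-e-2}$ to $2\gamma^2(1+S/\gamma)$, $\gamma^2$ and $0$ for $e=0$, $e=1$ and $e\ge2$, respectively. For $j=5$ the weight bound reads $2(|\bd|-r)+\sum e_i\le6g+4$. So $|\bd|-r=3g+2$ forces maximal weight and all $e_i=0$. These terms are given by the Witten--Kontsevich theorem. By the dilaton equation, the insertions of $\tau_1$ sum to $(1-U_1^\pm)^{-P}$.
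\end{proof}

\subsection{Coefficient Extraction}

For $y,\ell\ge0$ put
\[
G_v^0=yA_v(z)/z+B_v(z),\qquad G_v=G_v^0+\ell h_v'(z),\qquad F=(1+y+\ell)^{-n}\prod_vG_v .
\]
Let $F_\bd$ be the sum, over all ordered choices of distinct cells $v_1,\dots,v_r$, of $F$ with each $G_{v_j}$ replaced by $m_{v_j,d_j}(z)$. Let $F_\bd^*$ be the analogous sum in which, for one further cell $v_0$, the factor $G_{v_0}$ is replaced by $2B_{v_0}'(z)$. We call the chosen cells \emph{marked}. Define
\begin{equation}\label{eqI}
I_\bd=\int_0^\infty\!\!\int_0^\infty[z^0]\Big(\frac{1+z}{1+y+\ell}\Big)^5\Big(\frac{\ell^{P-3}}{(P-3)!}F_\bd+\frac{\ell^{P-2}}{(P-2)!}F_\bd^*\Big)\,dy\,d\ell .
\end{equation}
Define $\bar I_\bd$ in the same way with $\bar m$ in place of $m$. Its integrand has non-negative coefficients.

\begin{pro}\label{Pro2}
For all degree sequences with $f\ge1$,
\[
M_g(\bk)=\frac{2\,n!}{f!\prod_kN_k!}\Big(2^g\sum_\bd\langle\bd\rangle I_\bd+O\Big(\sum_{|\bd|-r\le3g+1}\bar I_\bd\Big)\Big).
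\]
\end{pro}

\begin{proof}
Opening an edge into a rooted face of valency $2$ can be done in $2n$ ways. So the coefficient of $\prod_kq_k^{N_k}$ in $F^{(g)}_{2,2,2,2,2}$ is
\begin{equation}\label{eqDigon}
2^5\,n(n+1)\cdots(n+4)\,M_g(\bk)/(2n).
\end{equation}

We apply the Lagrange--Good formula \cite{Ges} to \eqref{eqMob}. It states that the value of a series $\Theta(S,R,q)$ at the solution is
\[
\sum_{i,j\ge0}[S^i(R-1)^j]\;\Theta\cdot\det(\mathrm{Id}-\partial\phi)\,\phi_1^i\phi_2^j .
\]
By \eqref{eqODE}, $\partial_S\phi_1=\partial_R\phi_2=\sum q_k\gamma^{k-2}A_k'$ and $\partial_S\phi_2=R\,\partial_R\phi_1=\sum q_k\gamma^{k-1}B_k'$. Hence the determinant is $(1-U_1^+)(1-U_1^-)$.

Write $z=S/\gamma$. Suppose first that $\Theta$ times the determinant equals
\[
\gamma^{4-4g}z^e(1-U_1^+)^{-b}\prod_{j=1}^{r'}\sum_kq_k\gamma^{k-2}u_{k,j}(z),
\]
with $b\ge1$ and polynomials $u_{k,j}$. To compute $\prod_kN_k!$ times the coefficient of $\prod_kq_k^{N_k}$, we distribute the labelled cells over the factors. Each of the $r'$ sums receives one cell. If $(1-U_1^+)^{-b}$, $\phi_1^i$ and $\phi_2^j$ receive $l$, $i$ and $j$ cells, they contribute $(l+b-1)!/(b-1)!$, $i!$ and $j!$. By homogeneity, extracting $S^i$ leaves $R^{f+j}$ times the coefficient of $z^i$, and $j!\,[(R-1)^j]R^{f+j}=(f+j)!/f!$.

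We now write $i!\,(l+b-1)!\,(f+j)!$ as a Dirichlet integral over the triangle $x,\lambda\ge0$, $w=1-x-\lambda\ge0$. The result is
\begin{equation}\label{eqDir}
\frac{(f+N-r'+b+1)!}{f!}\iint\frac{\lambda^{b-1}w^f}{(b-1)!}\,[z^0]\,z^e\sum_{v_1,\dots,v_{r'}}\prod_ju_{v_j,j}\prod_{v\text{ unmarked}}\tilde G_v\;dx\,d\lambda,
\end{equation}
where
\[
\tilde G_v=xA_v/z+wB_v+\lambda h_v' .
\]
The extraction is therefore monotone in the coefficients. It is also invariant under $\gamma\mapsto-\gamma$, since only integral powers of $R$ remain.

We have $1-U_1^-=(1-U_1^+)+\sum_kq_k\gamma^{k-2}\,2B_k'$. So each main term of Proposition~\ref{Pro1} with the sign $+$ gives two integrals, with $(r',b)=(r,P-2)$ and $(r+1,P-1)$. In both cases the factorial in \eqref{eqDir} is $(n+4)!$. The substitution $y=x/w$, $\ell=\lambda/w$ turns their sum into $2^{3g+2}I_\bd\,(n+4)!/f!$, where the power of $2$ comes from the definition of $U_d^+$. The sign $-$ contributes the same amount.

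Each remaining term, multiplied by the determinant, is dominated coefficientwise by a constant times the corresponding expression with $\bar m$. Here we use $U_1^+$ to dominate $U_1^-$, and the identity above if $P_+$ or $P_-$ is zero. Comparison with \eqref{eqDigon} completes the proof.
\end{proof}

\section{Asymptotic Enumeration}\label{sec3}

\subsection{The Saddle Point}

Assume $W>0$ and put $p=s/(1+s)$, $\pb=1-p$ and $a=s+2$. Quantities without an argument are evaluated at $s$. For $s>0$ write $y=se^\delta$ and $z=se^\varphi$, and set
\[
\Psi(\delta,\varphi)=\sum_v\log G_v^0-n\log(1+y),\qquad \cN=\sum_vB_v'(z)/G_v^0 .
\]
Let $T=\Psi_{\varphi\varphi}(0,0)$ and $K=\Psi_{\delta\varphi}(0,0)$. Note that $\Psi(\varphi,\varphi)=\Lambda(se^\varphi)$.

\begin{lmm}\label{LeSaddle}
The function $\Lambda$ has a unique minimum point $s$, and $s=0$ exactly if all degrees are even. We always have
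\begin{equation}\label{eqCrit}
\sum_v\alpha_v=np,\qquad \sum_v\mu_v=n\pb,\qquad \Delta=\sum_v(\alpha_v-p)^2+Wp^2 .
\end{equation}
If $s>0$, then $\nabla\Psi(0,0)=0$, $\Psi_{\delta\delta}(0,0)=-\Delta$, and
\begin{gather}
aK=2(1+s)\Delta-4s\nu,\qquad aT=4s\nu-2(1+s)K,\label{eqKT}\\
\Lambda''(s)=(4\nu-\Delta)/a^2>0,\qquad \Delta T+K^2=(2s\nu/C)^2,\label{eqDet}\\
T\asymp s\nu/a,\qquad \Delta+|K|\lesssim T,\qquad \Delta T+K^2\asymp T^2 .\label{eqSize}
\end{gather}
For $|\delta|,|\varphi|\le1$ the Hessian of $\Psi$ differs from its value at the origin by $O(T(|\delta|+|\varphi|))$.
\end{lmm}

\begin{proof}
By Lemma~\ref{LePoly}(a),
\begin{equation}\label{eqLam}
(z+2)\Lambda'(z)=\frac{nz}{1+z}-\sum_v\alpha_v(z).
\end{equation}
If all degrees are even, this vanishes at $0$ and is positive for $z>0$ by Lemma~\ref{LePoly}(b). Otherwise it is negative at $0$ and tends to $W>0$ at infinity. The relations \eqref{eqCrit} hold at every critical point. Let $s>0$ be any critical point. Then $\nabla\Psi(0,0)=0$ and $\Psi_{\delta\delta}(0,0)=-\Delta$ by direct differentiation.

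From \eqref{eqODE} we get
\[
\big((y+2)z\partial_z+2y(1+y)\partial_y-yk_v\big)G_v^0=2(z^2-y^2)B_v'/z .
\]
Dividing by $G_v^0$ and summing over $v$ gives
\[
(y+2)\Psi_\varphi+2(1+y)\Psi_\delta=2(z^2-y^2)\cN/z .
\]
Differentiation at the origin gives \eqref{eqKT}. The equalities in \eqref{eqDet} follow, since $s^2\Lambda''(s)=T+2K-\Delta$; here $(2s\nu/C)^2$ stands for $4s^2\nu(4\nu-\Delta)/a^2$.

Choose a monomial of $G_v^0$ according to its weight. Let $T_v$ be the variance of its $z$-exponent, and let $K_v$ be the covariance of its two exponents. Then $T=\sum T_v$ and $K=\sum K_v$. The $y$-exponent lies in $\{0,1\}$ and the $z$-exponent is an integer. Comparing two independent samples therefore gives $|K_v|\le T_v$. Hence $|K|\le T$. Together with $\Delta>0$ and \eqref{eqKT}, this gives \eqref{eqSize}. In particular $\Delta T+K^2>0$, so $4\nu>\Delta$ and $\Lambda''(s)>0$. As every positive critical point is a strict local minimum, there is only one.

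At a general point, Lemma~\ref{LePoly}(d) gives $|\partial_\varphi T_v|\le2T_v$. The cumulant interpretation gives $|\partial_\delta T_v|\le T_v$ and $|\partial_\delta K_v|\le|K_v|\le T_v$. So all third derivatives of $\Psi$ other than $\Psi_{\delta\delta\delta}$ are $O(T)$ for $|\delta|,|\varphi|\le1$.

It remains to bound $\Psi_{\delta\delta\delta}$ on the line $\varphi=0$. Put $\mathcal P=y/(1+y)$, $\mathcal A_v=yA_v/(zG_v^0)$ and $\mathcal D=\sum(\mathcal A_v-\mathcal P)^2+W\mathcal P^2$. Then
\[
\Psi_{\delta\delta}=(1-2\mathcal P)\Psi_\delta-\mathcal D,\qquad \partial_\delta(\mathcal A_v-\mathcal P)=(\mathcal A_v-\mathcal P)(1-\mathcal A_v-\mathcal P).
\]
Thus $|\partial_\delta\mathcal D|\le2\mathcal D$. By Gronwall's inequality, $\mathcal D$, $\Psi_\delta$, $\Psi_{\delta\delta}$ and $\Psi_{\delta\delta\delta}$ are all $O(T)$ on this line for $|\delta|\le1$.
\end{proof}

The next bound is needed in Section~\ref{sec4}.

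\begin{lmm}\label{LeCrude}
If $W>0$ and $f\ge1$, then
\[
M_g(\bk)\le n^{O(1)}\frac{n!}{f!\prod_kN_k!}\,e^{\Lambda(s)} .
\]
\end{lmm}

\begin{proof}
In \eqref{eqDir} bound the constant term by the value at $z=s$, or by the limit $z\downarrow0$ if $s=0$. Write $\tilde G_v=\pb\,h_v(1+\varepsilon_v)$ and $w=\pb(1+\varepsilon_0)$. Then all $\varepsilon$'s are at least $-1$, and $\sum_v\varepsilon_v+W\varepsilon_0=0$ by \eqref{eqCrit}. Since $1+\varepsilon\le e^\varepsilon$, the product of the $n$ numbers $1+\varepsilon$ is $O(1)$, even after boundedly many of them are omitted. Finally, $1+s\le n$ because $W\le n-\sum\alpha_v=n\pb$. So all other factors are $n^{O(1)}$.
\end{proof}

\subsection{The Function $\Phi_g$}

Let $\Theta$ be the set of sequences $\theta_1\ge\theta_2\ge\dots\ge0$ with $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. It is compact in the product topology. For finitely many variables $t=(t_2,t_3,\dots)$ put
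\[
\Pi(\eta;t)=e^{\theta_0^2(t_2-\eta^2/2)}\prod_{i\ge1}\Big(1+\theta_i\eta+\sum_dt_d\theta_i^d\Big)e^{-\theta_i\eta}.
\]
(The function $\Pi(\eta;0)$ is known from the work of Camarri and Pitman on random trees \cite{CP}.) Write $\partial_t^\bd=\partial_{t_{d_1}}\cdots\partial_{t_{d_r}}|_{t=0}$ and define
\[
\Pi_\bd=\partial_t^\bd\Pi,\qquad J_\bd(\theta)=\int_0^\infty\frac{\eta^{P-2}}{(P-2)!}\,\Pi_\bd(\eta)\,d\eta .
\]
Put $\psi(x)=x-\log(1+x)$. Since $\psi(x)/x^2$ decreases from $\frac12$, we have $\psi(\theta\eta)\ge\theta^2\psi(\eta)$ for $\theta\le1$. Consequently
\begin{equation}\label{eqPi}
0\le\Pi_\bd(\eta)\le\Pi(\eta;0)\le(1+\eta)e^{-\eta}.
\end{equation}

\begin{lmm}\label{LePhi}
Each $J_\bd$ is continuous on $\Theta$. The sum $\sum_\bd\langle\bd\rangle J_\bd$ is positive on $\Theta$ and equals $\Phi_g$ on finite unit vectors.
\end{lmm}

\begin{proof}
After division by $e^{\theta_i^2(t_2-\eta^2/2)}$, the $i$-th factor of $\Pi$ is $1+O(\theta_i^3)$, and $\theta_i\le i^{-1/2}$. Together with \eqref{eqPi} this gives continuity. The term $\bd=(3g+3)$ is positive if $\theta\ne0$, and the term $\bd=(2,\dots,2)$ is positive if $\theta=0$.

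Let $\theta$ be a unit vector of length $N$, and let $\Sigma=\sum\theta_i$. Integrating the string equation, as in \cite{IZ}, gives
\[
\Big\langle\tau_0^5\exp\sum_{d\ge0}\tau_d\sum_iq_i\theta_i^d\Big\rangle_g=\sum_\bd\langle\bd\rangle\frac{\prod_jU_{d_j}}{(1-U_1)^P},
\qquad U_d=\sum_iq_i\theta_i^de^{\theta_iu},\quad u=U_0 .
\]
By the string equation, the coefficient of $q_1\cdots q_N$ on the left is $\Sigma^{N+2g+2}\Phi_g(\theta)$. On the right we use Lagrange inversion in $u$, as in the proof of Proposition~\ref{Pro2}. Since $j!\,[u^j]e^{\Sigma u}=\Sigma^j$, the term $\bd$ gives
\[
\langle\bd\rangle\sum_{i_1,\dots,i_r\text{ distinct}}\ \prod_j\theta_{i_j}^{d_j}\int_0^\infty\frac{\lambda^{P-2}e^{-\lambda}}{(P-2)!}\prod_{i\text{ unmarked}}(\Sigma+\lambda\theta_i)\,d\lambda .
\]
The substitution $\lambda=\Sigma\eta$ turns this into $\Sigma^{N+2g+2}\langle\bd\rangle J_\bd(\theta)$.
\end{proof}

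From now on $\Phi_g$ denotes this continuous extension to $\Theta$.

\begin{pro}\label{Pro3}
Fix $\bd$ and put $\Xi=Ce^{\Lambda(s)}\sigma^{|\bd|-P+1}$. Let $\theta$ be the decreasing rearrangement of $(\sigma_v/\sigma)$. As $f\to\infty$, we have $\sigma\to\infty$ and $\bar I_\bd=O(\Xi)$. If $r\ge1$, then $I_\bd=\Xi\,(J_\bd(\theta)+o(1))$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{Th1}]
The exponent $|\bd|-P+1$ equals $g$ in the main terms of Proposition~\ref{Pro2}, and it is at most $g-1$ in the error terms. So Proposition~\ref{Pro3} and Lemma~\ref{LePhi} give \eqref{eqTh1} and the bounds on $\Phi_g$.

By Lemma~\ref{LePoly}(a), the last hypothesis of the theorem means that $\theta\to0$. The number of rooted maps of genus $g$ with $N$ faces, all of valency $4$, is asymptotic to $4^gt_gN^{5(g-1)/2}12^N$ \cite{Cha09}. In this case $\sigma^2=2N$ and $f\sim N$. Comparing genus $g$ with genus $0$ gives $(2\sqrt2)^g\Phi_g(0)=4^gt_g/t_0$.
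\end{proof}

It remains to prove Proposition~\ref{Pro3}. It suffices to show that every sequence of degree sequences has a subsequence along which the claim holds. We therefore pass to subsequences freely. In particular, we assume that $\theta$ converges in $\Theta$, and we denote its limit by $\theta$ again.

Let $F(t)$ be $F$ with $G_v$ replaced by $G_v(t)=G_v+\sum_dt_d\sigma^{-d}m_{v,d}$, where $t$ is small and complex. Then
\begin{equation}\label{eqFt}
F_\bd=\sigma^{|\bd|}\partial_t^\bd F(t),\qquad F_\bd^*=\sigma^{|\bd|}\partial_t^\bd\Big(F(t)\sum_v\frac{2B_v'}{G_v(t)}\Big).
\end{equation}
For upper bounds we use the coordinates $(x,\lambda)$ of \eqref{eqDir}. For a set $J$ of at most $r+1$ marked cells and for $z>0$, the function
\[
H_J(x,\lambda;z)=w^f\prod_{v\in J}h_v(z)\prod_{v\notin J}\tilde G_v
\]
is log-concave in $(x,\lambda)$. We use the following property of a log-concave function $H$:
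\begin{equation}\label{eqLC}
H(x_0)\ge\tfrac12,\ \ H(x_1)\le\tfrac14\quad\Longrightarrow\quad H(x_0+\kappa(x_1-x_0))\le2^{-\kappa}\quad(\kappa\ge1).
\end{equation}

\subsection{Almost Bipartite Maps}

Suppose that $s=0$ or that $T$ stays bounded. In the latter case $\Delta$ is bounded by \eqref{eqSize}. Since $W\to\infty$, \eqref{eqCrit} and Lemma~\ref{LePoly}(b) show that $s\to0$ and that the number of odd cells is bounded. Then $\Delta/\nu\lesssim s$ gives $C\to1$, and \eqref{eqLam} gives $0\le\Lambda(0)-\Lambda(s)\lesssim s$. Also $\sigma_v^2=\mu_k(\mu_{k-1}-\beta_{k-1}/4)$, with $k=k_v$, changes by a factor $1+o(1)$ when $s$ is replaced by $0$, uniformly in $v$. So we may evaluate $\sigma_v$ and $\Lambda$ at $0$. We have $\sigma^2\gtrsim W\to\infty$.

\medskip\noindent\emph{The local limit.}
We may assume that the number of odd cells is constant. We may also assume that $\sigma_v/\sigma$ converges for each odd cell and for the $j$-th largest even cell, for every $j$. We index the limits by $i$; their non-zero values are those of $\theta$. Put $(y,\ell,z)=(X,\eta,Z)/\sigma$.

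We have $h_k^{(j)}(0)/h_k(0)\le(k/2)^j$, and the two sides are asymptotically equal for fixed $j$ and large $k$. So for the cell $i$ we get $h_v(z)/h_v(0)\to e^{\theta_iZ}$, together with all derivatives in $Z$. Since $A_v$ and $B_v$ are the two parity parts of $h_v$, Lemma~\ref{LeMark} gives
\[
\frac{G_v(t)}{h_v(0)}\to\hat G_i=\Big(\frac{1+X/Z}2+\theta_i\eta+\sum_dt_d\theta_i^d\Big)e^{\theta_iZ}\pm\frac{1-X/Z}2\,e^{-\theta_iZ}.
\]
The upper sign applies to even cells and the lower sign to odd cells.

Cells of valency $2$ cancel in $F$. For a cell of valency $2l\ge4$ with $l/\sigma$ small, we have $\sigma_v^2=l(l-1)$ and
\[
\log\frac{G_v(t)}{h_v(0)(1+y+\ell)^l}=\frac{\sigma_v^2}{\sigma^2}\Big(t_2+\frac{Z^2}2+\eta Z-\frac{(X+\eta)^2}2\Big)+O\Big(\frac{l^3}{\sigma^3}\Big).
\]
For such a cell also $2B_v'/(\sigma G_v(t))=2Z\sigma_v^2/\sigma^2+O(l^3/\sigma^3)$. Hence, locally uniformly for $Z\ne0$,
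\[
e^{-\Lambda(0)}F(t)\to\hat F=e^{\theta_0^2(t_2+Z^2/2+\eta Z-(X+\eta)^2/2)}\prod_i\hat G_i\,e^{-\theta_i(X+\eta)}
\]
and
\[
e^{-\Lambda(0)}F(t)\sum_v\frac{2B_v'}{\sigma G_v(t)}\to\hat N\hat F,\qquad \hat N=2\theta_0^2Z+\sum_i\theta_i\frac{e^{\theta_iZ}\mp e^{-\theta_iZ}}{\hat G_i}.
\]

\medskip\noindent\emph{Domination.}
We take the constant term on the circle $|Z|=\frac14$ and bound it by the barred integrand at $Z=\frac14$. Put $\kappa=X+\eta$ and $t=0$. For an even cell,
\[
1\le\hat G_i\le\cosh(\theta_i/4)\,(1+\theta_ie^{\theta_i/4}\kappa),
\]
which gives $\log\hat G_i-\theta_i\kappa\le\theta_i^2(1-\psi(\kappa)+\kappa/2)$. The logarithm of the Gaussian factor obeys the same bound with $\theta_0$. For an odd cell, $\hat G_i\lesssim1+\kappa$.

So every limit of $e^{-\Lambda(0)}H_J$ is at most $c'(1+\kappa)^{c'}e^{-\kappa/2}$. At $(X,\eta)=(\frac14,0)$ every such limit equals $1$. By \eqref{eqLC},
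\[
e^{-\Lambda(0)}H_J\lesssim e^{-c\sigma(x+\lambda)}
\]
on the whole triangle, uniformly in $J$. At $Z=\frac14$ we also have $\sum_v\bar m_{v,d}/h_v\lesssim\sigma^d$ and $\sum_vB_v'/h_v\lesssim\sigma$. This proves $\bar I_\bd=O(\Xi)$. By dominated convergence,
\begin{equation}\label{eqLimII}
\frac{I_\bd}\Xi\to\int_0^\infty\!\!\int_0^\infty[Z^0]\,\partial_t^\bd\Big(\frac{\eta^{P-3}}{(P-3)!}\hat F+\frac{\eta^{P-2}}{(P-2)!}\hat N\hat F\Big)\,dX\,d\eta .
\end{equation}

\medskip\noindent\emph{Evaluation.}
Restrict \eqref{eqLimII} to a rectangle $[0,X_1]\times[0,\eta_1]$ and integrate the first term by parts in $\eta$. The boundary term vanishes as $\eta_1\to\infty$, by the exponential bound. The bracket becomes $\eta^{P-2}\hat J\hat F/(P-2)!$, where
\[
\hat J=\hat N-\partial_\eta\log\hat F=\theta_0^2(X+\eta+Z)+\sum_i\theta_i\Big(1\mp\frac{e^{-\theta_iZ}}{\hat G_i}\Big).
\]
Differentiating factor by factor shows that
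\[
(X\partial_X+Z\partial_Z)\hat F=(Z-X)\,\hat J\hat F .
\]
We now take the constant term on the circle $Z=Xu$, $|u|=\frac12$, and obtain
\[
\int_0^{X_1}[Z^0]\,\hat J\hat F\,dX=\frac1{2\pi i}\oint_{|u|=1/2}\Big[\hat F\big|_{Z=Xu}\Big]_{X=0+}^{X=X_1}\frac{du}{u(u-1)} .
\]

On this circle, with $\tau=\theta_iX/2$, the factor $\hat G_ie^{-\theta_iX}$ of an even cell has modulus at most
\[
\tfrac12(3e^{-\tau}-e^{-3\tau})+\Big(\theta_i\eta+\sum_d|t_d|\theta_i^d\Big)e^{-\tau}.
\]
This decreases in $\tau$ and tends to $0$. The factor of an odd cell is $O(e^{-\tau})$, and the Gaussian factor is $O(e^{-c\theta_0^2X^2})$. At least one of the parameters $\theta_0,\theta_i$ is positive. So the term at $X_1$ tends to $0$ as $X_1\to\infty$, uniformly for bounded $\eta$.

At $X=0+$ the function $\hat F$ is a polynomial in $1/u$. It is obtained from $\Pi(\eta;t)$ by replacing the $1$ with $1/u$ in the factor of each odd cell. Moving the contour to infinity leaves only the residue at $u=1$, which is $\Pi(\eta;t)$. Thus the right side of \eqref{eqLimII} equals $J_\bd(\theta)$.

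\subsection{General Maps}

It remains to treat the case $s>0$, $T\to\infty$. We number the cells by decreasing $\sigma_v$.

\medskip\noindent\emph{Orders of magnitude.}
Since $B_v'\preceq h_v''$, we have $T\lesssim\nu\lesssim\sigma^2$. Hence $\sigma\to\infty$, and $\mu_i/\sigma\to\theta_i$ for every fixed $i$. Let $n'=n-N_2$, and let $\sum'$ omit the cells of valency $2$. From $W>0$ we get $N_1\le\sum_{k_v\ge3}(k_v-2)$, and so
\begin{equation}\label{eqMu}
\sum\nolimits'\mu_v^2+n'\pb^2\lesssim\sigma^2 .
\end{equation}

Let $L=\sum_vh_v'/G_v^0-n/(1+y)$, which is $\partial_\ell\log F$ at $\ell=0$. Directly from the definitions,
\begin{equation}\label{eqL}
L=(\Psi_\delta+\Psi_\varphi)/y+(1-z/y)\,\cN .
\end{equation}
The derivatives of $L$ at the origin are therefore
\[
L_\delta=\frac{K-\Delta}s+\nu=\frac{(s-2)\nu+\Delta}a,\qquad L_\varphi=\frac{T+K}s-\nu .
\]
On the other hand, the definition of $L$ and \eqref{eqCrit} give
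\[
L_\delta=-\sum\nolimits'(\mu_v-\pb)(\alpha_v-p)-Wp\pb .
\]
So $|L_\delta|\lesssim\sigma\sqrt T$ by the Cauchy--Schwarz inequality and \eqref{eqMu}. For $s\le1$ this yields $T/s\asymp\nu\lesssim\sigma\sqrt T$. For $s\ge1$ we have $\nu\asymp T$. In both cases
\begin{equation}\label{eqStar}
\frac{\sqrt T}{\min(1,s)}+\frac\nu{\sqrt T}\lesssim\sigma .
\end{equation}

By Lemma~\ref{LePoly}(a) and (c), for $k_v\ge3$,
\[
\sigma_v^2\lesssim(B_v'/h_v)\,\big(\sigma_v+1/\min(1,s)\big).
\]
With \eqref{eqStar} this gives $\sum_{v>i}\sigma_v^2\lesssim\nu\,(\sigma_{i+1}+o(\sigma))$ for every $i\ge0$. Taking $i=0$ shows that $\sigma\lesssim\nu$. So we may assume that
\[
\sigma/(2\nu)\to\varepsilon\in[0,\infty).
\]
Taking $i$ large shows that $\varepsilon>0$ implies $\theta_0=0$.

Finally, if $\theta_i>0$, then $k_i\min(s,1/s)\asymp\sigma\min(1,s)\to\infty$. Hence $\varrho_{k_i-j}\to1$ for fixed $j$, and $2B_i'/h_i\sim\mu_i$.

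\medskip\noindent\emph{The local limit.}
Put $\delta=X/\sqrt T$, $\varphi=Y/\sqrt T$ and $\ell=\eta/\sigma$, where $X$, $Y$ and $\eta\ge0$ are real and bounded. By Lemma~\ref{LePoly}(c), each ratio $A_v^{(j)}/G_v^0$ or $B_v^{(j)}/G_v^0$ equals its value at $y=z=s$ times $1+o(1)$, uniformly in $v$. In particular $\cN\sim\nu$. We have the exact formula
\[
\log F=\Psi+\ell L-\sum\nolimits'\psi(\ell h_v'/G_v^0)+n'\psi\big(\ell/(1+y)\big).
\]

Put $Q(\delta,\varphi)=-\Delta\delta^2+2K\delta\varphi+T\varphi^2$. Lemma~\ref{LeSaddle} gives $\Psi=\Lambda(s)+Q/2+o(1)$. The same lemma, \eqref{eqL} and \eqref{eqStar} give $L=L_\delta\delta+L_\varphi\varphi+o(\sigma)$. By \eqref{eqMu}, the $\psi$-terms equal
\[
-\frac{\ell^2}2\Big(\sum_v\mu_v^2-n\pb^2\Big)+\frac{\eta^2}2+\log\Pi(\eta;0)+o(1).
\]

We now complete the square. Put $\delta_0=(s-1)/(2s)$ and $\varphi_0=(s-2)/(4s)$. Then \eqref{eqKT} gives
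\[
-\Delta\delta_0+K\varphi_0=-L_\delta,\qquad K\delta_0+T\varphi_0=-L_\varphi .
\]
Moreover $L_\delta+L_\varphi=s\Lambda''$ and $L_\delta=\nu-a\Lambda''$, so $L_\delta\delta_0+L_\varphi\varphi_0=\nu/4-\Lambda''$. Since $\Lambda''=\sum_v(h_v''/h_v-\mu_v^2)+n\pb^2$, we obtain
\[
Q(\delta,\varphi)+2\ell(L_\delta\delta+L_\varphi\varphi)-\ell^2\Big(\sum_v\mu_v^2-n\pb^2\Big)=Q(\delta-\delta_0\ell,\varphi-\varphi_0\ell)-\sigma^2\ell^2 .
\]
By \eqref{eqSize} and \eqref{eqStar} we may assume that $Q/T\to\hat Q$ and that $\sqrt T(\delta_0,\varphi_0)/\sigma\to(X_0,Y_0)$. Put
\[
\Gamma=\exp\big(\tfrac12\hat Q(X-X_0\eta,Y-Y_0\eta)\big).
\]

Next we include $t$. By Lemma~\ref{LeMark}, $\sigma^{-d}m_{i,d}/G_i^0\to\theta_i^d$ for fixed $i$. We also have $m_{v,2}/G_v^0\sim\sigma_v^2$ uniformly in $v$, and $|m_{v,d}|/G_v^0\lesssim\sigma_v^2+\sigma_v^d$. Therefore
\[
e^{-\Lambda(s)}F(t)\to\Gamma\,\Pi(\eta;t).
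\]
Furthermore,
\[
\sum_v\frac{B_v'}{G_v(t)}=\cN-\sum_v\frac{B_v'}{G_v^0}\Big(1-\frac{G_v^0}{G_v(t)}\Big).
\]
The $v$-th term of the last sum is $O(\sigma_v^2/\sigma)$, so the sum is $o(\nu)$ if $\varepsilon=0$. If $\varepsilon>0$, then $\theta_0=0$, and we can pass to the limit term by term. In both cases
\[
\frac1\nu\sum_v\frac{B_v'}{G_v(t)}\to1+\varepsilon\,\partial_\eta\log\Pi(\eta;t).
\]

Let $\mathcal I(z)$ be the expression under $[z^0]$ in \eqref{eqI}, divided by $2\nu\sigma^{|\bd|-P+2}e^{\Lambda(s)}$. By \eqref{eqFt},
\begin{equation}\label{eqLimI}
\mathcal I(se^{Y/\sqrt T})\to\Gamma\cdot(1+\varepsilon\partial_\eta)\Big(\frac{\eta^{P-2}}{(P-2)!}\Pi_\bd(\eta)\Big).
\end{equation}
The modulus of $\mathcal I(z)$ is at most a constant times the barred version at $|z|$, which is locally bounded in $Y$. By Vitali's theorem, \eqref{eqLimI} therefore holds locally uniformly for complex $Y$.

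\medskip\noindent\emph{The point $z=-s$.}
We claim that $\mathcal I(-se^{Y/\sqrt T})\to0$ if $\eta>0$ and $r\ge1$. By Vitali's theorem it again suffices to take $Y$ real. For $z>0$, parity gives $|G_v(-z)|=|G_v(z)-2\ell B_v'(z)|$.

Suppose that $\varepsilon=0$. Since $\ell B_v'/G_v\le1-c$, with $c$ depending on $\eta$, the unmarked cells contribute a factor at most
\[
\exp\big(-c\,\ell\,(\cN-O(\sigma))\big)\to0
\]
relative to their value at $z$.

Suppose that $\varepsilon>0$. If $\theta_i>0$, then $|h_i^{(d)}(-z)|=|A_i^{(d)}-B_i^{(d)}|(z)=o(\sigma^dh_i(z))$, because $\varrho_{k_i-d}\to1$. Since $\theta_0=0$, Lemma~\ref{LeMark} gives
\[
\sum_v|m_{v,d}(-z)|/h_v(z)=o(\sigma^d).
\]
At least one such factor is present, so the claim holds in this case as well.

\medskip\noindent\emph{Domination.}
On the triangle we use the affine coordinates $(X,\eta)$ given by
\[
x=p\,(1+\pb X/\sqrt T-\pb\,\eta/\sigma),\qquad \lambda=\pb\,\eta/\sigma .
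\]
On compact sets they differ by $o(1)$ from the previous ones. Let
\[
\tilde H_J=H_J\,e^{-\Lambda(s)}\,\pb^{\,|J|+W-f},\qquad\text{taken at }z=se^{Y/\sqrt T}.
\]
Locally uniformly in $(X,Y,\eta)$, and uniformly in $J$, we have $\tilde H_J\le\Gamma\,\Pi(\eta;0)+o(1)$. At $X=\eta=0$ we have $\tilde H_J\to e^{Y^2/2}\ge1$. By \eqref{eqSize},
\[
\min_Y\Gamma\le e^{-c(X-X_0\eta)^2}.
\]

In view of \eqref{eqPi}, we can thus fix a large half circle in the $(X,\eta)$-plane with the following property. At each of its points, a suitable bounded $Y$ makes $\tilde H_J\le\frac14$ for all $J$. We keep this $Y$ along the ray through the point and apply \eqref{eqLC}. So every point of the triangle has a radius $z=se^{O(1/\sqrt T)}$ at which
\begin{equation}\label{eqDom}
\tilde H_J\lesssim e^{-c\|(X,\eta)\|}\qquad\text{for all }J.
\end{equation}
We take the constant term on the circle of this radius. At this radius we also have $\sum_v\bar m_{v,d}/h_v\lesssim\sigma^d$ and $\sum_vB_v'/h_v\lesssim\nu$.

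We still have to gain a factor $T^{-1/2}$ from the integration over the circle. If $\|(X,\eta)\|>c\sqrt T$, it can be taken from \eqref{eqDom}. Otherwise $y/s\in[\frac14,4]$ and $\ell\le2\eta/\sigma$, provided $c$ is small. Then the variance belonging to $G_v^0$ is comparable to $T_v$, and Lemma~\ref{LePoly}(d) gives
\begin{equation}\label{eqAnti}
|G_v(ze^{i\vartheta})|\le G_v(z)\exp\Big(-\frac{c\,T_v\sin^2\vartheta}{1+\eta}\Big).
\end{equation}
Indeed, if $T_v$ exceeds a large constant, then all three parts $G_v^0$, $\ell A_v'$ and $\ell B_v'$ have variance $\gtrsim T_v$. If not, we use only the part $G_v^0$, whose relative weight is $\gtrsim1/(1+\eta)$.

By the same lemma, each marked factor satisfies \eqref{eqAnti} up to a constant factor, with its barred version on the right. So the product of all factors gains $\exp(-cT\sin^2\vartheta/(1+\eta))$, whose integral is $O(\sqrt{(1+\eta)/T})$. On the circle $|z|=s$, this bound also shows that for fixed $(X,\eta)$ only angles within $O(1/\sqrt T)$ of $0$ or $\pi$ contribute.

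\medskip\noindent\emph{Evaluation.}
The bounds above give
\[
\bar I_\bd\lesssim(s\nu/T)\,\sigma^{|\bd|-P+1}e^{\Lambda(s)}\asymp\Xi,
\]
and they justify dominated convergence for $I_\bd$. Put $Y=iY'$ in \eqref{eqLimI}. The volume element $dy\,d\ell\,d\vartheta$ is asymptotic to $s\,dX\,d\eta\,dY'/(T\sigma)$, and
\[
\frac1{2\pi}\iint\Gamma\,dY'\,dX=\lim\frac T{\sqrt{\Delta T+K^2}}
\]
does not depend on $\eta$. The term with $\varepsilon$ is a derivative in $\eta$ and integrates to $0$. Hence
\[
I_\bd=\frac{2s\nu}{\sqrt{\Delta T+K^2}}\,\sigma^{|\bd|-P+1}e^{\Lambda(s)}\big(J_\bd(\theta)+o(1)\big).
\]
The first factor equals $C$ by \eqref{eqDet}. This completes the proof of Proposition~\ref{Pro3}, and hence of Theorem~\ref{Th1}.

\section{Central Limit Theorem}\label{sec4}

We now prove Theorem~\ref{Th2}. Constants may depend on $D$. We use the formula
\[
h_k(z)=\sum_j\binom{k-1}j\binom j{\lfloor j/2\rfloor}z^{k-1-j}.
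\]
It shows that $h_k(z)\ge(1+z)^{k-1}$ and that $(z+2)^{k-1}/(2\sqrt k)\le h_k(z)\le(z+2)^{k-1}$.

\medskip\noindent\emph{The parameters.}
For a trial value $z\ge0$ of $s_D$, the condition $\sum k\pi_k=2$ reads
\[
\sum_{k\in D,\,k\ge3}(k-2)\,\xi^{k-2}h_k(z)=2\xi^{-2}+{\bf 1}_{1\in D}\,\xi^{-1}.
\]
The left side increases from $0$ to $\infty$ on its interval of convergence. So there is a unique solution $\xi(z)$. It lies inside this interval and is continuous in $z$. In particular $\pi$ has exponential tails.

If $D$ contains only even numbers, take $s_D=0$. Otherwise $\sum\pi_k\alpha_k-z/(1+z)$ is positive at $z=0$. As $z\to\infty$, any single term of the equation gives $\xi\lesssim z^{-2/3}$. Then $\sum_{k\in D}\xi^kh_k$ stays bounded, and $\pi_0$ stays away from $0$. Since $\sum\pi_k\alpha_k\le1-\pi_0$, the difference becomes negative. This gives a solution of \eqref{eqpi}.

Let $\mathsf K$ have the law $\pi$. Put $\alpha_0=0$, $a=s_D+2$ and $\Delta_D=\operatorname{Var}\alpha_{\mathsf K}(s_D)$. The identities of Lemma~\ref{LeSaddle} hold equally for the weights $\pi_k$, with $n=1$. So for $s_D>0$ the function $\sum_{k\in D}\pi_k\log h_k(z)-\log(1+z)$ has a critical point at $s_D$. Its second derivative there is $c_D/a^2$, where $c_D=4\nu_D-\Delta_D>0$. This, \eqref{eqODE} and $a\mu_k=k-\alpha_k$ give
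\begin{equation}\label{eqMom}
\operatorname{Cov}(\mathsf K,\alpha_{\mathsf K})=(2-s_D)\nu_D,\qquad \operatorname{Var}\mathsf K=a^2\sigma_D^2+\tfrac14(2-s_D)^2\nu_D .
\end{equation}
For $s_D=0$ the same formulas hold with $\nu_D=0$.

\medskip\noindent\emph{Reduction to independent samples.}
Take $n$ independent copies of $\mathsf K$. Let $\mathbb P(\bk)$ be the probability that the value $0$ occurs $W$ times and each $k\in D$ occurs $N_k$ times. By \eqref{eqpi},
\begin{equation}\label{eqMult}
\frac{n!}{W!\prod_kN_k!}\,e^{\Lambda(s_D)}=\rho_D^{-n}\,\mathbb P(\bk).
\end{equation}
The degree sequences with $W\ge0$ correspond to the event $\mathcal E$ that the sample has sum $2n$.

Call $\bk$ \emph{typical} if all degrees are at most $\log^2n$ and all multiplicities, including $W$, are within $n^{3/5}$ of their means. The other sequences have total probability $O(n^{-b})$ for every $b$. By Lemma~\ref{LeCrude}, the inequality $\Lambda(s)\le\Lambda(s_D)$ and \eqref{eqMult}, those with $W>0$ account for $O(n^{-b}\rho_D^{-n})$ maps.

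If $W\le0$, then $g=0$, and the map with vertex degrees $\bk$ is a tree or has a single cycle. After cutting an edge of the cycle, a preorder traversal shows that there are at most $n^{O(1)}N!/\prod N_k!$ such maps. We have $\prod\pi_k^{N_k}\gtrsim\rho_D^n$, because $h_k(s_D)\ge(1+s_D)^{k-1}$. So their total number is at most $n^{O(1)}(1-\pi_0)^n\rho_D^{-n}$, which is negligible as well.

For typical $\bk$ put
\[
Z_k=(N_k-n\pi_k)/\sqrt n,\qquad Y=\sum_{k\in D}\alpha_k(s_D)Z_k .
\]
Suppose that $s_D>0$. By \eqref{eqLam}, $\Lambda'(s_D)=-\sqrt n\,Y/a$, and $\Lambda''\sim nc_D/a^2$ close to $s_D$. Hence $s\to s_D$ and
\[
\Lambda(s)-\Lambda(s_D)=-(1+o(1))\,Y^2/(2c_D).
\]
Also $C\to C_D=a\sqrt{\nu_D/c_D}$. If $s_D=0$, then $s=0$ and $C=C_D=1$. In both cases $\sigma^2\sim n\sigma_D^2$ and $\theta\to0$. So Theorem~\ref{Th1} gives, uniformly for typical $\bk$,
\begin{equation}\label{eqLLT}
M_g(\bk)\sim2C_D\,(\pi_0n)^{2g-2}\big(2\sqrt{2n}\,\sigma_D\big)^g\,\frac{t_g}{t_0}\,\rho_D^{-n}\cdot\mathbb P(\bk)\,e^{\Lambda(s)-\Lambda(s_D)} .
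\end{equation}
The two factors after the dot do not depend on $g$, and the last of them is at most $1$.

\medskip\noindent\emph{Summation.}
The law $\pi$ has span $\gcd(D)$, so the local limit theorem gives
\[
\mathbb P(\mathcal E)\sim\gcd(D)/\sqrt{2\pi n\operatorname{Var}\mathsf K}.
\]
Let $(\hat Z_k)$ be centered Gaussian with covariances $\pi_j\delta_{jk}-\pi_j\pi_k$. By the conditional central limit theorem for lattice sums \cite{Hol}, given $\mathcal E$, the variable $Y$ and any finitely many $Z_k$ converge jointly to the corresponding functions of $\hat Z$ conditioned on $\sum k\hat Z_k=0$.

Let $s_D>0$. Weighting by $e^{-Y^2/(2c_D)}$ amounts to conditioning in addition on
\[
\tilde Y=\sum_k\alpha_k\hat Z_k+\sqrt{c_D}\,\mathsf G=0,
\]
where $\mathsf G$ is an independent standard normal variable. By \eqref{eqMom}, the variables $\tilde Y$ and $\sum k\hat Z_k-(2-s_D)\tilde Y/4$ are independent, with variances $4\nu_D$ and $a^2\sigma_D^2$. Their covariances with $\hat Z_k$ are $\pi_ka_k$ and $\pi_kb_k$. Conditioning on both being zero gives \eqref{eqCov}. It also gives
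\[
C_D\sum_{\bk\text{ typical}}\mathbb P(\bk)\,e^{\Lambda(s)-\Lambda(s_D)}\sim C_D\,\frac{\gcd(D)}{\sqrt n}\,\frac{\sqrt{2\pi c_D}}{2\pi\sqrt{4\nu_D}\;a\sigma_D}=\frac{\gcd(D)}{2\sigma_D\sqrt{2\pi n}} .
\]
If $s_D=0$, there is no weight and $\operatorname{Var}\mathsf K=4\sigma_D^2$, which leads to the same final expression and to \eqref{eqCov}. Inserting this into \eqref{eqLLT}, with $t_0=2/\sqrt\pi$, proves \eqref{eqTh2}. The finite-dimensional convergence and the statement on total variation follow from \eqref{eqLLT} as well.

It remains to prove tightness. Split the sample into two halves. By the local limit theorem, the law of each half given $\mathcal E$ has a bounded density with respect to its unconditional law. Hence
\[
\mathbb E\Big(\sum_{k>j}Z_k^2\,\Big|\,\mathcal E\Big)\lesssim\sum_{k>j}\pi_k\qquad(j\ge0).
\]
On typical sequences, the law of ${\bf X}_n$ has a bounded density with respect to this conditional law. So the same bound holds for maps, up to an error $o(1)$ from the other sequences. This gives tightness in $\ell^2$ and uniform integrability of $({\bf X}_n-n\pi)/\sqrt n$. Its mean therefore tends to $0$, and Theorem~\ref{Th2} follows.

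\section{Conclusion}

Theorem~\ref{Th1} determines the asymptotic number of maps with given vertex degrees on every fixed orientable surface, as soon as the number of faces grows. Odd degrees enter through the single parameter $s$, and exceptionally large degrees enter through $\Phi_g$. When no degree is exceptionally large, the dependence on the genus reduces to
\[
\frac{M_g(\bk)}{M_0(\bk)}\sim\frac{t_g}{t_0}\big(2\sqrt2\,\sigma f^2\big)^g .
\]
Formula \eqref{eqLLT} is a local limit theorem for the whole vector of degree counts.

The proof gives no rate of convergence. It does not cover a genus that grows with the size, nor non-orientable surfaces, for which the question raised in \cite{CDK19} is not answered here.

\end{document}
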